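\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\para}[1]{\par\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}
\title{Tight Space Bounds for Frequency Moments in Noisy Streams under Mismatch Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang showed that the moment $F_p$ of the ground truth behind a noisy stream of $m$ items can be estimated with relative error $\eps+O(\eta_p)$, where $\eta_p$ is the mismatch ambiguity. Their algorithm uses one pass and $O(\eps^{-2}m^{1-1/p})$ words, for integer $p$ and $\eta_p\le 1/(3\cdot p!)$. They proved a lower bound of $\Omega(\eps^{-1/p}m^{1-1/p})$ bits and asked for the right dependence on $\eps$. We determine it for every real $p>1$, with no restriction on $\eta_p$.
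\begin{itemize}
\item[--] In one pass, the space complexity is $\Theta(\min\{m,\ \eps^{-3/2}m^{1-1/p}+\eps^{-2}\})$ words. The bounds match up to a constant factor, including in the word length.
\item[--] In two passes, or any larger constant number, it is $\min\{m,\ \eps^{-1/p}m^{1-1/p}+\eps^{-4/p}m^{1-2/p}+\eps^{-2}\}$ up to polylogarithmic factors, for items of $\Theta(\log m)$ bits.
\end{itemize}
\end{abstract}

\section{Introduction}

Classical sketches rely on equal items having equal hash values. This fails when the copies of an object are only near-duplicates, such as rephrased queries or recompressed images. An algorithm may then have nothing more than a fallible test of whether two items in its memory are similar. Liu and Zhang~\cite{LZ26a} introduced a framework for estimating frequency moments from such a test, and found the optimal dependence of the space on the stream length. Their first open question concerns the dependence on the accuracy. We answer it in the data stream model.

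\para{The Framework.}
The input is a stream $\sigma=(\sigma_1,\dots,\sigma_m)$ together with an oracle for a reflexive and symmetric relation $\sim$ on items. Behind it lies an unknown ground truth $\tau=(\tau_1,\dots,\tau_m)$. We call the positions $i\in[m]$ \emph{nodes}, and put
$B_i^\sigma=\{j:\sigma_j\sim\sigma_i\}$ and $B_i^\tau=\{j:\tau_j=\tau_i\}$.
The sets $B_i^\tau$ partition $[m]$ into \emph{clusters} $V$, of sizes $f_V$. The goal is to estimate $F_p=\sum_V f_V^p$.

\begin{definition}[Mismatch ambiguity~\cite{LZ26a}]
Let $\delta_i=|B_i^\sigma\cup B_i^\tau|^{p-1}-|B_i^\sigma\cap B_i^\tau|^{p-1}$ and $\Delta=\sum_i\delta_i$. The $F_p$-mismatch-ambiguity is $\eta_p=\Delta/F_p$.
\end{definition}

An algorithm is an \emph{$(\eps+C\eta_p,\delta)$-approximation} if, for every $\sigma$ and $\tau$, its output is within $\eps F_p+C\Delta$ of $F_p$ with probability at least $1-\delta$. It is not told $\eta_p$.

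\para{Preliminaries.}
Throughout, $p>1$ is a fixed real number, $\eps\in(0,1)$, and logarithms are binary. As in~\cite{LZ26a}, the length $m$ is known and an item fits in a word. A word has $w\ge10\log m$ bits. Our algorithms store the whole stream when $\eps<m^{-1/2}$, and otherwise all their real numbers can be kept to $O(\log m)$ bits with negligible error. We write $x\lesssim y$ for $x=O(y)$ with a constant depending only on $p$, and $x\asymp y$ for $x\lesssim y\lesssim x$.

\para{Our Results.}
Define
\[
S_1=\eps^{-3/2}m^{1-1/p}+\eps^{-2},\qquad
S_2=\eps^{-1/p}m^{1-1/p}+\eps^{-4/p}m^{1-2/p}+\eps^{-2}.
\]
For every real $p>1$ we prove the following.
\begin{itemize}
\item One pass and $O(\min\{m,S_1\})$ words suffice for an $(\eps+O(\eta_p),0.01)$-approximation (Theorem~\ref{thm:one}).
\item For every constant $C$ and all sufficiently small $\eps$, a one-pass $(\eps+C\eta_p,0.48)$-approximation needs $\Omega(w\cdot\min\{m,S_1\})$ bits (Theorem~\ref{thm:lb}).
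\end{itemize}
The first result improves \cite[Theorem 2.1]{LZ26a} by a factor $\eps^{-1/2}$ and removes both of its hypotheses, that $p$ be an integer and that $\eta_p\le1/(3\cdot p!)$. We do not optimize the constant in front of $\eta_p$. The term $\eps^{-2}$ affects $\min\{m,S_1\}$ only when $p<4/3$.

A second pass reduces the space further.
\begin{itemize}
\item Two passes and $O(\min\{m,S_2\log^3m\})$ words suffice for the same guarantee (Theorem~\ref{thm:two}). For $w=\Theta(\log m)$ this matches known lower bounds for any constant number of passes, up to polylogarithmic factors (Corollary~\ref{cor:multi}).
\end{itemize}
For example, $F_2$ takes $\Theta(\sqrt m/\eps^{3/2})$ words in one pass and $\tilde\Theta(\sqrt{m/\eps}+\eps^{-2})$ in two, until these bounds reach $m$.

\subsection{Related Work}

\para{Noisy Streams and Similarity Graphs.}
The closest work is~\cite{LZ26a}; earlier papers on near-duplicates, such as~\cite{CZ16}, concern distinct elements. Liu and Zhang~\cite{LZ26b} later studied the degree moments of an arbitrary similarity graph, and Zhang~\cite{Z26} studied the associated sampling problem. The degree-moment algorithm of~\cite{LZ26b} solves our problem for real $p$ in two passes and $O(\eps^{-2}m^{1-1/p}\log m)$ words. That paper also shows that degree moments need linear space in one pass, so it gives no one-pass algorithm for our problem.

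\para{Sampling Techniques.}
We start from the sampling estimator of Alon, Matias and Szegedy~\cite{AMS99}. In noiseless streams, counting the later copies of a sample and discarding unpromising samples are the ideas behind sample-and-hold~\cite{EV02}, pick-and-drop sampling~\cite{BO13} and the age-based eviction of~\cite{JWZ24}. Our sampler belongs to this family. Its retention rates can be computed exactly, and we bound them in terms of the mismatches. We steer it with an auxiliary uniform sample, as the witness set does in~\cite{LZ26b}. Other borrowed ideas are credited where they are used.

\section{The One-Pass Algorithm}
\label{sec:one}

We abbreviate $F=F_p$ and $\eta=\eta_p$, and use the notation
\[
d_i=|B_i^\sigma|,\quad f_i=|B_i^\tau|,\quad e_i=|B_i^\sigma\triangle B_i^\tau|,\quad b_i=|B_i^\tau\setminus B_i^\sigma|,\quad b_V=\sum_{i\in V}b_i .
\]
Let $W_a[i,t]=\sum_{j=i}^t d_j^a$ and $W_a=W_a[1,m]$. A node $i$ is an \emph{outlier} if $e_i>f_i/2$. Every other node has $f_i/2\le d_i\le3f_i/2$.

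\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] $\delta_i\asymp e_i(f_i+e_i)^{p-2}$. Hence $\sum_V f_V^{p-2}b_V\lesssim\Delta$, and $(f_i+d_i)^{p-1}\lesssim\delta_i$ for outliers.
\item[(b)] $|W_{p-1}-F|\le\Delta$, $m\le F$, and $F_r\le F^{r/p}$ for $r\ge p$.
\item[(c)] For $0\le a\le p-1$, $\ W_a\le(1+\eta)^{a/(p-1)}\,m^{1-(1+a)/p}F^{(1+a)/p}$.
\end{enumerate}
\end{fact}
\begin{proof}
For $0<y\le x$ we have $x^{p-1}-y^{p-1}\asymp(x-y)x^{p-2}$. Take $x=|B_i^\sigma\cup B_i^\tau|\asymp f_i+e_i$ and $x-y=e_i$. This gives (a), since $e(f+e)^{p-2}$ increases with $e$ and $b_i\le\min\{e_i,f_i\}$. In (b), the first bound follows from $|d_i^{p-1}-f_i^{p-1}|\le\delta_i$, and the other two are standard. For (c), H\"older's inequality gives $W_a\le m(W_{p-1}/m)^{a/(p-1)}$. Now use (b) and $a/(p-1)\le(1+a)/p$.
\end{proof}

\para{Ideas and Technical Overview.}
A uniform sample of $s$ nodes estimates the size $f$ of a cluster with variance about $fm/s$. For $f\approx m^{1/p}$ this leads to $s\approx\eps^{-2}m^{1-1/p}$. We instead sample new nodes at a high rate. The rate of a node then falls as the node ages, and falls more slowly if it keeps meeting similar items. To depress the rates of $u$ consecutive nodes of a cluster, the noise must delete about $u^2$ edges. The factor $f$ in the variance is thereby replaced by $\sqrt{b_V}$, and the main term of the relative variance becomes $\sqrt\eta\,m^{1-1/p}/s$. We can afford $(\eps+\eta)^2$. The worst case is $\eta\approx\eps$, which gives the exponent $3/2$.

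For $p<2$ there is also a problem of bias. The estimator of~\cite{AMS99} uses the number of later neighbors of a sample. If the last $xf$ nodes of a cluster are mutually dissimilar, the ambiguity is about $x^2$ but the bias is about $x^p$. We repair this by letting earlier nodes correct the errors of later ones, through an alternating sum along a short random walk.

\para{Algorithm and Analysis.}
We describe the sampler in the generality needed for Section~\ref{sec:two}. Its parameters are a budget $s\in[m^{1-1/p},m]$, an exponent $\beta\in[3/4,1)$, and a set $A\subseteq[0,p-1]$ with $0\in A$ and $|A|\le3$. Each node receives on arrival a \emph{head start} $h_i\in[0,d_i]$, independent of the sampler's coins. The one-pass algorithm uses $h_i=0$.

The \emph{counter} of $i$ at time $t\ge i$ is $c_i(t)=h_i+|B_i^\sigma\cap[i,t]|\in[1,2d_i]$. Its \emph{level} $\bar c_i(t)$ is the counter rounded down to a power of two. Let $Q_c(i,t)=\{j\in[i,t]:\bar c_j(t)=c\}$.

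The sampler keeps a \emph{pilot} $P$, which contains each node independently with probability $s/m$. For $Q\subseteq[m]$ put
\[
\hat n(Q)=\frac m{2s}\max\{|P\cap Q|-5\log m,\,0\}.
\]
Set $n_0=\lceil40(m/s)\log m\rceil$ and $\pi_*=s/(n_0\log m)$. The \emph{rate} of $i$ at time $t$ is
\begin{equation}\label{eq:rate}
\pi_i(t)=\min\left\{\pi_*,\ \max_{a\in A}\frac{s\,\bar c_i(t)^a}{Y_a(1,t)^{1-\beta}\,Y_a(i,t)^\beta}\right\},
\qquad Y_a(i,t)=\sum_{c=1,2,4,\dots}c^a\,\hat n(Q_c(i,t)),
\end{equation}
where division by zero gives $\infty$. It can be computed from $i$, $c_i(t)$ and the pilot's positions and counters. The \emph{final rate} is $\pi_i=\min_{i\le t\le m}\pi_i(t)$.

\begin{algorithm}[t]
\caption{Decaying-Sampler}\label{alg}
\DontPrintSemicolon
\ForEach{incoming $\sigma_t$}{
 with probability $s/m$, store $(t,\sigma_t)$ in the pilot\;
 for each point $u$ of a unit-intensity Poisson process on $[0,\pi_*]$, create a \emph{token} $(t,\sigma_t,u)$\;
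 update the counters of all pilot nodes and tokens\;
 \ForEach{token $(i,\sigma_i,u)$}{
  compute $\pi_i(t)$ by \eqref{eq:rate} and update its running minimum\;
  \lIf{$u>\pi_i(t)$}{delete the token}
 }
}
\Return the surviving tokens with their final rates
\end{algorithm}

The sampler is Algorithm~\ref{alg}. Given the pilot, the numbers of surviving tokens at the nodes $i$ are independent Poisson variables with means $\pi_i$. Each token at $i$ will produce an independent copy of a \emph{value} $X_i$. Our estimate $Z$ is the sum of $X_i/\pi_i$ over all surviving tokens. Given the pilot,
\begin{equation}\label{eq:poisson}
\E[Z]=\sum_i\E[X_i],\qquad \Var[Z]=\sum_i\E[X_i^2]/\pi_i .
\end{equation}

To define the values, let $N_i=\{j>i:\sigma_j\sim\sigma_i\}$, $D_i=|N_i|$ and $\phi(r)=(r+1)^p-r^p$. For $p\ge2$ we take $X_i=\phi(D_i)$.

For $1<p<2$, put $\lambda=2-p$ and $\psi(r)=\phi(r)+\lambda r^{p-1}$. The token draws an integer $L\ge0$ with $\Pr[L\ge k]=\lambda^k$. Starting from $i_0=i$, it chooses $i_{k+1}$ uniformly in $N_{i_k}$, and stops after $L$ steps or when that set is empty. Its value is
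\begin{equation}\label{eq:walk}
X_i=\sum_{k}(-1)^k\,\psi(D_{i_k})\,\one\{D_{i_0}\ge D_{i_1}\ge\dots\ge D_{i_k}\},
\end{equation}
summed over the nodes of the walk. This is the von Neumann--Ulam method~\cite{FL50} for the linear system~\eqref{eq:rec} below.

The walk is generated in $O(L+1)$ words by nested reservoir sampling, as in~\cite{LZ26a}. When $\sigma_t$ arrives, scan the current walk in order. If $\sigma_t\sim\sigma_{i_k}$, increment the count $D$ of later neighbors of $i_k$. If moreover $k<L$, then with probability $1/D$ replace the rest of the walk by the single node $t$, with count zero, and end the scan.

\begin{theorem}\label{thm:one}
For every real $p>1$ and every $\eps\in(0,1)$, there is a one-pass $(\eps+O(\eta_p),0.01)$-approximation of $F_p$ that uses $O(\min\{m,\ \eps^{-3/2}m^{1-1/p}+\eps^{-2}\})$ words.
\end{theorem}

The algorithm runs the sampler with
\[
s=KS_1,\qquad \beta=3/4,\qquad A=\{0,\alpha\},\qquad \alpha=\min\{p-1,\,1/3\},
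\]
and returns $Z$. Here $K$ is a large constant depending on $p$; the constants hidden in $\lesssim$ never depend on $K$. If $s>m$, the algorithm instead stores the stream and returns $W_{p-1}$, which is correct by Fact~\ref{fact}(b). So we assume $s\le m$. In particular $m\ge K$ is large.

The rest of the section proves the theorem. For a fixed $Q$, let $J=|P\cap Q|$ and $\mu=s|Q|/m$. Then $\E[2^J]\le e^\mu$ and $\E[2^{-J}]\le e^{-\mu/2}$. So $\mu/2-5\log m\le J\le2\mu+5\log m$ with probability at least $1-2m^{-5}$, and in that case
\begin{equation}\label{eq:pilot}
\hat n(Q)\le|Q|,\qquad\text{and}\qquad \hat n(Q)\ge|Q|/8\ \text{ if }|Q|\ge n_0 .
\end{equation}
With probability $1-o(1)$, we have $|P|=O(s)$ and \eqref{eq:pilot} holds for all the sets $Q_c(i,t)$. We fix such a pilot.

\begin{lemma}[Space]\label{lem:space}
With probability $1-O(1/m)$, the sampler and the walks use $O(s/(1-\beta))$ words at all times.
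\end{lemma}
\begin{proof}
Fix $t$, and let $I$ be the set of $i\le t$ with $|Q_{\bar c_i(t)}(i,t)|\ge n_0$. Each level has fewer than $n_0$ nodes outside $I$, so the rates of these nodes sum to $O(n_0\pi_*\log m)=O(s)$.

Fix $a\in A$, and put $y_i=\bar c_i(t)^a$ and $T_i=\sum_{j\in I,\,j\ge i}y_j$. If $Q_c(i,t)$ meets $I$, it has at least $n_0$ elements. So \eqref{eq:pilot} gives $Y_a(i,t)\ge T_i/8$, and
\[
\sum_{i\in I}\frac{s\,y_i}{Y_a(1,t)^{1-\beta}Y_a(i,t)^\beta}
\le\frac{8s}{T_1^{1-\beta}}\sum_{i\in I}\frac{y_i}{T_i^\beta}
\le\frac{8s}{T_1^{1-\beta}}\int_0^{T_1}x^{-\beta}dx=\frac{8s}{1-\beta}.
\]
Thus $\sum_{i\le t}\pi_i(t)=O(s/(1-\beta))$. The number of tokens kept at time $t$, together with those about to be created, is therefore Poisson with mean $O(s/(1-\beta))$. Their sizes are independent and have geometric tails. By a Chernoff bound, their total size is $O(s/(1-\beta))$ except with probability $e^{-\Omega(s)}$. Take a union bound over $t$, using $s\ge m^{1-1/p}$.
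\end{proof}

The algorithm aborts if it exceeds this bound, so its space is bounded in the worst case.

We next bound the rates from below. By \eqref{eq:pilot}, $Y_a(i,t)\le2^aW_a[i,t]$. Hence
\begin{equation}\label{eq:inv}
\frac1{\pi_i(t)}\lesssim\frac1{\pi_*}+\frac{W_a^{1-\beta}\,W_a[i,t]^\beta}{s\,c_i(t)^a}\qquad\text{for every }a\in A.
\end{equation}

\begin{lemma}[Rates]\label{lem:rates}
Let $\alpha\in A$. Suppose that either $\beta=3/4$, $\alpha\le1/3$ and $\Lambda=1$, or $\beta=1-1/\log m$, $\alpha\le1$ and $\Lambda=\log m$. There are numbers $\ell_i\in\{0\}\cup[1/m,1]$ and $\gamma_i\ge0$ such that, for every node $i$, cluster $V$ and $x\in(0,1]$,
\begin{equation}\label{eq:three}
\frac1{\pi_i}\lesssim\frac1{\pi_*}+\frac ms\ell_i^\beta+\gamma_i,\qquad
|\{i\in V:\ell_i\ge x\}|\le\sqrt{\frac{8b_V}x},\qquad
\sum_{i\in V}\gamma_i\lesssim\frac{\Lambda W_\alpha}s f_V^{1-\alpha}.
\end{equation}
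Consequently,
\begin{equation}\label{eq:Gamma}
\sum_{i\in V}\frac1{\pi_i}\lesssim\Gamma_V:=\frac{f_V}{\pi_*}+\frac ms\sqrt{b_V}+\frac{\Lambda W_\alpha}s f_V^{1-\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
For $i\in V$ let $n_i(t)=|V\cap[i,t]|$. Say that $i$ is \emph{starved} at time $t\ge i$ if $|B_i^\sigma\cap[i,t]|<n_i(t)/2$. Let $\ell_i$ be the largest value of $(t-i+1)/m$ over such times, or $0$ if there is none. Let
\[
\gamma_i=\max_{t\ge i}\frac{W_\alpha^{1-\beta}\,W_\alpha[i,t]^\beta}{s\,n_i(t)^\alpha}.
\]
Use \eqref{eq:inv} with $a=0$ when $i$ is starved, and with $a=\alpha$ at all other times. This gives the first bound.

For the second, cut $[m]$ into at most $2/x$ intervals of at most $\lceil xm\rceil$ nodes. If $\ell_i\ge x$, then $i$ is starved at a time $t$ no earlier than the end of its interval, and $b_i>n_i(t)/2$. So if an interval contains $u$ such nodes of $V$, their values $b_i$ sum to at least $(1+\dots+u)/2\ge u^2/4$. By Cauchy--Schwarz, there are at most $\sqrt{(2/x)\cdot4b_V}$ such nodes in all.

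For the third, let $c\le f_V$ be a power of two, and let $t_{i,c}$ be the last time with $n_i(t)<2c$. A position $j$ lies in fewer than $2c$ of the intervals $[i,t_{i,c}]$, $i\in V$, because the numbers $n_i(j)$ for $i\in V\cap[1,j]$ are distinct and positive. By concavity,
$\sum_{i\in V}W_\alpha[i,t_{i,c}]^\beta\le f_V^{1-\beta}(2cW_\alpha)^\beta$.
Splitting the maximum in $\gamma_i$ into the ranges $c\le n_i(t)<2c$, we obtain
\[
\sum_{i\in V}\gamma_i\le\frac{2W_\alpha}s f_V^{1-\beta}\sum_{c}c^{\beta-\alpha}.
\]
In the first setting this is a geometric series dominated by its last term. In the second, $f_V^{1-\beta}\le2$ and each of the $O(\log m)$ terms is at most $f_V^{1-\alpha}$.

Finally, \eqref{eq:Gamma} follows from $\sum_{i\in V}\ell_i^\beta\le\int_0^1\beta x^{\beta-1}\sqrt{8b_V/x}\,dx\lesssim\sqrt{b_V}$.
\end{proof}

The proof of the next lemma is deferred to the end of the section.

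\begin{lemma}[Values]\label{lem:values}
For every $p>1$, we have $\E[X_i^2]\lesssim d_i^{2p-2}$ and $\left|\sum_i\E[X_i]-F\right|\lesssim\Delta$.
\end{lemma}

\begin{lemma}[Error]\label{lem:error}
Consider any values that split as $X_i=X_i'+X_i''$ with
\begin{equation}\label{eq:crit}
\Big|\sum_i\E[X_i']-F\Big|\lesssim\Delta,\qquad \sum_i\E|X_i''|\lesssim\Delta,\qquad
\sum_i\frac{\E[X_i'^2]}{\pi_i}\lesssim\frac{(\eps+\eta)^2F^2}K+\Delta^2 .
\end{equation}
If $K$ is large enough, then $|Z-F|\le\eps F+O(\Delta)$ with probability at least $0.995$. For the values of Lemma~\ref{lem:values}, such a splitting exists whenever
\begin{equation}\label{eq:goal}
\sum_{i\text{ not an outlier}}f_i^{2p-2}/\pi_i\lesssim(\eps+\eta)^2F^2/K .
\end{equation}
\end{lemma}
\begin{proof}
Split $Z=Z'+Z''$ accordingly. By \eqref{eq:poisson} and Chebyshev's inequality, $|Z'-F|\lesssim\eps F/\sqrt K+\Delta$ with probability $0.999$. By Markov's inequality, $|Z''|\lesssim\Delta$ with probability $0.999$. For the last statement, take $X_i''=X_i$ at outliers and $X_i''=0$ elsewhere. At an outlier, $\E|X_i|\lesssim d_i^{p-1}\lesssim\delta_i$.
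\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
It remains to check \eqref{eq:goal}. By \eqref{eq:Gamma} it suffices to bound $\sum_Vf_V^{2p-2}\Gamma_V$. We treat its three terms using Fact~\ref{fact}. The first is
\begin{equation}\label{eq:cap}
\frac{F_{2p-1}}{\pi_*}\lesssim\frac{m^{1-1/p}\log^2m}{s^2}F^2\lesssim\frac{\eps^2F^2}K .
\end{equation}
By Cauchy--Schwarz, the second is at most
\[
\frac ms\Big(F_{3p-2}\sum_Vf_V^{p-2}b_V\Big)^{1/2}\lesssim\frac{m^{1-1/p}}s\sqrt\eta\,F^2\le\frac{\eps^{3/2}\eta^{1/2}F^2}K .
\]
Since $2p-1-\alpha\ge p$, the third is
\[
\frac{W_\alpha F_{2p-1-\alpha}}s\le(1+\eta)\frac{m^{1-(1+\alpha)/p}}sF^2\le\frac{(1+\eta)\eps^2F^2}K .
\]
If $\alpha=p-1$, the last step uses $s\ge K\eps^{-2}$. If $\alpha=1/3$, it uses $s\ge K\eps^{-3/2}m^{1-1/p}$ and $m^{-1/(3p)}\le\eps^{1/2}$, which follows from $s\le m$. All three terms are $\lesssim(\eps+\eta)^2F^2/K$.
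\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Fix a cluster $V$ of size $f$. For $i\in V$ let $R_i=\{j\in V:j>i\}$ and $r_i=|R_i|$. The ranks $r_i$ run through $0,\dots,f-1$, so $\sum_{i\in V}\phi(r_i)=f^p$. Also $|D_i-r_i|\le|N_i\triangle R_i|\le e_i$.

If $p\ge2$, then $X_i\le pd_i^{p-1}$ and $|\phi(D_i)-\phi(r_i)|\lesssim e_i(f+e_i)^{p-2}\lesssim\delta_i$, and we are done.

Let $p<2$. The function $\psi$ is increasing and $\psi(r)\le2(r+1)^{p-1}$. Hence $|X_i|\le2(L+1)(D_i+1)^{p-1}$, which gives the second moment bound. It also shows that $v_i=\E[X_i]$ satisfies $|v_i|\lesssim(D_i+1)^{1-\lambda}$. Since $L$ is memoryless, conditioning on the first step of the walk gives
\begin{equation}\label{eq:rec}
v_i=\psi(D_i)-\lambda\avg_{j\in N_i}\big(v_j\one\{D_j\le D_i\}\big),
\end{equation}
where an average over the empty set is zero. Define the residual
\[
\xi_i=v_i-\psi(r_i)+\lambda\avg_{j\in R_i}v_j .
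\]
Let $E_r=\sum_{i\in V:\,r_i<r}v_i-r^p$. If $r_i=0$ then $E_1=\xi_i$. If $r_i=r\ge1$ then
\[
E_{r+1}=E_r+v_i-\phi(r)=E_r+\xi_i+\lambda r^{p-1}-\frac\lambda r(E_r+r^p)=\Big(1-\frac\lambda r\Big)E_r+\xi_i .
\]
As $\prod_{r<x<f}(1-\lambda/x)\le((r+1)/f)^\lambda$, it follows that
\[
\Big|\sum_{i\in V}v_i-f^p\Big|=|E_f|\le\sum_{i\in V}\Big(\frac{r_i+1}f\Big)^\lambda|\xi_i| .
\]
The lemma follows by summing the next claim over all clusters.
\end{proof}

\begin{claim}
$\sum_{i\in V}((r_i+1)/f)^\lambda|\xi_i|\lesssim\sum_{i\in V}\delta_i$.
\end{claim}
\begin{proof}
By Fact~\ref{fact}(a), $\delta_i\asymp\min\{e_if^{-\lambda},e_i^{1-\lambda}\}$. Fix $i$ and put $g_j=v_j\one\{D_j\le D_i\}$. By \eqref{eq:rec},
\[
\xi_i=\big[\psi(D_i)-\psi(r_i)\big]+\lambda\Big[\avg_{j\in R_i}g_j-\avg_{j\in N_i}g_j\Big]+\lambda\avg_{j\in R_i}\big(v_j\one\{D_j>D_i\}\big).
\]
Let $M=\max\{D_i,r_i\}+1$. Since $\phi(r)=p\int_0^1(r+u)^{1-\lambda}du$ and $x^{1-\lambda}-y^{1-\lambda}\le(x-y)x^{-\lambda}$ for $x\ge y$, the first bracket is $O(|D_i-r_i|M^{-\lambda})$. The second is $O(|N_i\triangle R_i|/M)\cdot\max_j|g_j|$, and $|g_j|\lesssim M^{1-\lambda}$ for every node $j$. So in absolute value both brackets are
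\[
\lesssim\min\{e_i,M\}M^{-\lambda}\le\min\{e_i(r_i+1)^{-\lambda},\,e_i^{1-\lambda}\}.
\]
After multiplication by $((r_i+1)/f)^\lambda\le1$, this is $O(\delta_i)$.

Call $(i,j)\in V^2$ an \emph{inversion} if $r_j<r_i$ and $D_j>D_i$. Up to a constant, the last terms of the $\xi_i$ contribute at most
\[
f^{-\lambda}\sum_{\text{inversions }(i,j)}\Big(\frac{D_j+1}{r_i+1}\Big)^{1-\lambda}.
\]
The summands with $D_j<r_i$ are at most $1$, so it suffices to count inversions, in the spirit of~\cite{DG77}. An inversion has $r_i-r_j<e_i+e_j$. Charge it to the endpoint with the larger $e$. Then node $i$ is charged at most $\min\{4e_i,f\}$ times, and $f^{-\lambda}\min\{4e_i,f\}\lesssim\delta_i$.

The other summands have $r_j<r_i\le D_j$. For a fixed $j$, comparison with an integral bounds their sum by
\[
\lambda^{-1}(D_j+1)^{1-\lambda}\big(\min\{D_j+1,f\}^\lambda-(r_j+1)^\lambda\big).
\]
This is at most $\lambda^{-1}(D_j-r_j)\le\lambda^{-1}e_j$. If $e_j>f$, it is also at most $\lambda^{-1}(2e_j)^{1-\lambda}f^\lambda$. In both cases it is $O(f^\lambda\delta_j)$.
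\end{proof}

\section{The Lower Bound}

\para{Ideas and Technical Overview.}
Suppose a cluster of size $f\approx m^{1/p}$ begins with about $\sqrt\eps f$ mutually dissimilar items. They create ambiguity of order only $\eps$, so the algorithm must count them to within $O(\eps f)$. Until the rest of the cluster arrives, they look like all the other isolated items. We arrange them in about $1/\eps$ blocks of size about $\eps^{3/2}f$, so that the required accuracy is a small fraction of the standard deviation of a random count. The algorithm must then remember a constant fraction of a word for every block in the stream.

\begin{theorem}\label{thm:lb}
For all constants $p>1$ and $C\ge0$ there is an $\eps_0>0$ with the following property. For all large $m$, all $\eps\le\eps_0$ and all $w\ge10\log m$, there is a similarity relation on $w$-bit items for which every one-pass $(\eps+C\eta_p,0.48)$-approximation of $F_p$ uses
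$\Omega(w\cdot\min\{m,\ \eps^{-3/2}m^{1-1/p}+\eps^{-2}\})$ bits.
\end{theorem}

We reduce from a communication problem related to reconstruction from Hadamard queries~\cite{DY08}. Let $k$ be a power of two, and let $H_1,\dots,H_k\in\{\pm1\}^k$ be pairwise orthogonal.

\begin{lemma}\label{lem:had}
Alice holds $x^1,\dots,x^N\in\{\pm1\}^k$ and sends one message to Bob, who holds $(u,h)\in[N]\times[k]$. Suppose that on every input Bob outputs $\langle x^u,H_h\rangle\pm\sqrt k/1000$ with probability at least $0.52$. Then the message has $\Omega(Nk)$ bits.
\end{lemma}
\begin{proof}
Take $x=(x^1,\dots,x^N)$ uniformly at random and let $g_{u,h}=\langle x^u,H_h\rangle/\sqrt k$. Since $\E[g_{u,h}^2]=1$ and $\E[g_{u,h}^4]\le3$, H\"older's inequality gives $\E|g_{u,h}|\ge1/\sqrt3$. Let $y_{u,h}\in\{\pm1\}$ be the sign of Bob's answer. Then $y_{u,h}g_{u,h}$ is at least $|g_{u,h}|-0.002$ when he succeeds, and at least $-|g_{u,h}|$ always. So its mean is at least $0.04/\sqrt3-0.002>0.02$.

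Fix the coins so that $\E_x\sum_{u,h}y_{u,h}g_{u,h}\ge0.02Nk$. The message now determines $y$. By orthogonality, the sum equals $\langle x,z\rangle$ for a vector $z$ with $\|z\|_2^2=Nk$ that depends only on the message. With $S$-bit messages there are at most $2^S$ such vectors. The subgaussian maximal inequality gives $\E\max_z\langle x,z\rangle\le\sqrt{2NkS\ln2}$. Hence $S=\Omega(Nk)$.
\end{proof}

We now prove Theorem~\ref{thm:lb}, starting with the term $\eps^{-3/2}m^{1-1/p}$. We may assume $\eps\ge m^{-2/(3p)}$, since the term equals $m$ at that value and a smaller $\eps$ only makes the problem harder.

\para{Input Reduction.}
Let $\kappa$ be a large constant depending on $p$ and $C$, and take $\eps_0\le1/(2\kappa^2)$. Let $k$ be the largest power of two not exceeding $1/(2\kappa^2\eps)$, and put
\[
f=\lceil m^{1/p}\rceil,\qquad q=\lceil\kappa\eps f/\sqrt k\rceil,\qquad G=\lfloor(m-f)/(qk)\rfloor,\qquad w'=\lfloor w/2\rfloor .
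\]
Since $\eps^{3/2}f\ge1$, we have $q\le2\kappa\eps f/\sqrt k$. Therefore
\begin{equation}\label{eq:par}
\eps f\le q\sqrt k/\kappa,\qquad qk^{3/2}\le f/\kappa,\qquad q=O(\eps^{3/2}f),\qquad Gk=\Omega(m/q).
\end{equation}

Alice holds $N=Gw'$ vectors $x^{g,u}$, indexed by $(g,u)\in[G]\times[w']$. For every $g\in[G]$, $j\in[k]$ and $a\in[q]$ she inserts the item $(\mathsf A,g,j,a,z)$, where $z=(x_j^{g,u})_{u\in[w']}$. Bob, with query $((g,u),h)$, appends $f$ copies of $(\mathsf B,g,u,h)$. He then pads the stream to length $m$ with distinct dummy items. Every item fits in $w$ bits. The only similarities between distinct items are
\[
(\mathsf A,g,j,a,z)\sim(\mathsf B,g,u,h)\qquad\text{when } z_u=(H_h)_j .
\]

\para{Mismatch Ambiguity of the Input.}
Bob's item is similar to exactly $t=q(k+\langle x^{g,u},H_h\rangle)/2$ of Alice's items, and $t\le qk\le f$. Choose the ground truth in which these $t$ items and Bob's $f$ items form one cluster, and all other items are singletons. Then
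\[
F=\Phi(t):=m-(f+t)+(f+t)^p\lesssim f^p .
\]
Only those $t$ items of Alice have mismatches, $t-1$ each. So $\Delta\lesssim t^2f^{p-2}$. By \eqref{eq:par}, $\eta\lesssim(qk/f)^2\le1/(\kappa^2k)\le4\eps$. In particular, for small $\eps_0$ these inputs also satisfy the promise on $\eta_p$ made in~\cite{LZ26a}.

\para{Recovering the Inner Product.}
Alice sends the memory state of the algorithm, and Bob completes the run. On $[0,f]$ we have $\Phi'\ge(p-1)f^{p-1}$. By inverting $\Phi$, Bob obtains $t$ with probability $0.52$ up to an error
\[
\lesssim\frac{\eps F+C\Delta}{f^{p-1}}\lesssim\eps f+\frac{Cq^2k^2}f\le\frac{(1+C)\,q\sqrt k}\kappa .
\]
For large $\kappa$, this determines $\langle x^{g,u},H_h\rangle=2t/q-k$ to within $\sqrt k/1000$. By Lemma~\ref{lem:had} and \eqref{eq:par}, the state has $\Omega(Gw'k)=\Omega(w\,\eps^{-3/2}m^{1-1/p})$ bits.

\para{The Term $\eps^{-2}$.}
Now let $k$ be the largest power of two not exceeding $\min\{m/2,(\kappa\eps)^{-2}\}$, and let $q=\lfloor m/(2k)\rfloor$. Alice holds $w'$ vectors $x^u$. For each $j\in[k]$ she inserts $q$ copies of $(\mathsf A,j,z)$, where $z=(x_j^u)_{u\in[w']}$. For each $j$, Bob appends $q$ copies of $(\mathsf B,j,u,h)$, and he pads the stream as before. The only similarities between distinct items are $(\mathsf A,j,z)\sim(\mathsf B,j,u,h)$ when $z_u=(H_h)_j$.

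On this stream $\sim$ is an equivalence relation. We take its classes as the ground truth, so $\eta=0$. With $t=(k+\langle x^u,H_h\rangle)/2$,
\[
F=(m-2kq)+2kq^p+(2^p-2)q^p\,t\lesssim kq^p .
\]
Bob thus learns $t$ to within $O(\eps k)=O(\sqrt k/\kappa)$. Lemma~\ref{lem:had} gives $\Omega(w'k)=\Omega(w\min\{m,\eps^{-2}\})$ bits. Taking the larger of the two bounds proves Theorem~\ref{thm:lb}. \qed

\section{An Improved Algorithm with Two Passes}
\label{sec:two}

\para{Ideas and Technical Overview.}
For $p\ge2$, the first pass predicts the degrees and the second uses the predictions as head starts. A prediction can fail only in a cluster that is small compared with $\sqrt{\Gamma_V}$, and such clusters contribute little variance. For $p<2$ this is not enough, because a few nodes of low rate can dominate the variance. There we sample in the first pass and use the second to shift weight from nodes of low rate to their neighbors. The shift follows the balance heuristic of Veach and Guibas~\cite{VG95}.

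\para{Algorithm and Analysis.}
All samplers in this section use $s=KS_2\log m$ and $\beta=1-1/\log m$. As before, we store the stream if $s>m$.

\begin{theorem}\label{thm:two}
For every real $p>1$ and every $\eps\in(0,1)$, there is a two-pass $(\eps+O(\eta_p),0.01)$-approximation of $F_p$ that uses $O(\min\{m,S_2\log^3m\})$ words.
\end{theorem}

We use $O(\log m)$ families of tokens, so the space bound follows from Lemma~\ref{lem:space}. The bound \eqref{eq:cap} still holds, because $S_2^2\ge\eps^{-2}m^{1-1/p}$. We also have
\begin{equation}\label{eq:two}
(m/s)^p\le n_0^p\lesssim\frac{\eps F}K,\qquad \frac{W_{p-1}F\log m}s\le\frac{(1+\eta)\eps^2F^2}K .
\end{equation}
If $p-1\in A$ and $h_i>0$, then \eqref{eq:inv} gives
\begin{equation}\label{eq:head}
\frac1{\pi_i}\lesssim\frac1{\pi_*}+\frac{W_{p-1}}{s\,h_i^{p-1}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two} for $p\ge2$]
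In the first pass, run the sampler with $A=\{0,1\}$, no head starts, and $O(\log m)$ independent families of tokens. When node $i$ arrives in the second pass, each family estimates $d_i$ by the sum of $1/\pi_j$ over its tokens at nodes $j\in B_i^\sigma$. Let $h_i$ be one fifth of the median estimate. In the second pass, run a fresh sampler with these head starts, $A=\{0,1,p-1\}$ and $X_i=\phi(D_i)$, and return $Z$. The bound \eqref{eq:Gamma} holds in both passes with $\alpha=1$.

Each estimate has mean $d_i$, so it exceeds $5d_i$ with probability at most $0.2$. Call $V$ \emph{visible} if its first-pass rates satisfy $\sum_{j\in V}1/\pi_j\le f_V^2/100$. Let $i$ be a non-outlier in a visible cluster. The part of an estimate that comes from $B_i^\sigma\cap V$ has mean at least $f_V/2$ and variance at most $f_V^2/100$. It is therefore below $f_V/4$ with probability at most $0.16$. So with probability $1-o(1)$, all nodes have $h_i\le d_i$, and all non-outliers in visible clusters have $h_i\ge f_i/20$. We condition on this and check \eqref{eq:goal} for the second pass.

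By \eqref{eq:head}, the visible clusters contribute $\lesssim F_{2p-1}/\pi_*+W_{p-1}F/s$. This is small enough by \eqref{eq:cap} and \eqref{eq:two}. Any other cluster has $f_V^2\lesssim\Gamma_V$ and contributes $\lesssim f_V^{2p-2}\Gamma_V$. We group these clusters by the largest term of $\Gamma_V$.
\begin{itemize}
\item If it is $f_V/\pi_*$, the total is bounded by \eqref{eq:cap}.
\item If it is $(m/s)\sqrt{b_V}$, then $f_V\lesssim m/s$, because $b_V\le f_V^2$. Hence
\[
f_V^{2p-2}\Gamma_V\lesssim f_V^{2p-4}\Gamma_V^2\lesssim(m/s)^pf_V^{p-2}b_V .
\]
By \eqref{eq:two} and Fact~\ref{fact}(a), the total is $\lesssim\eps\eta F^2/K$.
\item If it is $W_1\log m/s$, use $f_V^{2p-2}\Gamma_V\lesssim f_V^p\Gamma_V^{p/2}$. By Fact~\ref{fact}(c) and $p/2\le p-1$, the total is
\[
\lesssim(1+\eta)F^2\big(m^{1-2/p}\log m/s\big)^{p/2}\le(1+\eta)\eps^2F^2/K .
\]
\end{itemize}
Lemma~\ref{lem:error} completes the proof.
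\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} for $1<p<2$]
In the first pass, keep an additional independent pilot, with estimates $\hat n'$. Run the sampler with $A=\{0,p-1\}$ and $h_i=\hat n'(B_i^\sigma\cap[1,i-1])$. We condition on \eqref{eq:pilot} for these $m$ sets, so that $h_i\le d_i$.

In the second pass, recompute the head starts and the pilot's counters from the two stored pilots. This lets us compute the first-pass rate $\pi_j$ of any node $j$ that we hold from its arrival onward. Each surviving token, at node $i$, computes $d_i$. It also draws independent uniform nodes $j,k\in B_i^\sigma$ by reservoir sampling and computes their rates. Its value is
\[
X_i=d_i^{p-1}\omega_{ijk},\qquad\text{where }\ \omega_{ijk}=\frac{3\pi_i}{\pi_i+\pi_j+\pi_k}\le3 .
\]
We return $Z$. To check \eqref{eq:crit}, let $X_i'=X_i$ if $i$ is not an outlier and $j,k\in B_i^\tau$, and let $X_i'=0$ otherwise.

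\emph{The means.} Fix a cluster $V$ of size $f$, and put $u_i=f^{p-3}\sum_{j,k\in V}\omega_{ijk}$. By symmetry, $\sum_{i\in V}u_i=f^p$. At an outlier, both $u_i$ and $\E[X_i'']$ are $O(\delta_i)$ by Fact~\ref{fact}(a). At any other node, $\E[X_i'']\le6e_id_i^{p-2}\lesssim\delta_i$. Moreover, $\E[X_i']$ is obtained from $u_i$ by omitting at most $2e_if$ terms and replacing $f^{p-3}$ by $d_i^{p-3}$. So $|\E[X_i']-u_i|\lesssim e_if^{p-2}\lesssim\delta_i$. This proves the first two conditions of \eqref{eq:crit}.

\emph{The variance.} We have
\begin{equation}\label{eq:triple}
\sum_{i\in V}\frac{\E[X_i'^2]}{\pi_i}\lesssim f^{2p-4}\sum_{i,j,k\in V}\frac1{\pi_i+\pi_j+\pi_k}.
\end{equation}
Let $a_i=|V\cap[1,i-1]|$. Call $i\in V$ \emph{cold} if $a_i<2n_0$ or $b_i>a_i/2$. The $a_i$ are distinct, so any $u$ nodes with $b_i>a_i/2$ contribute at least $u^2/4$ to $b_V$. The number $U$ of cold nodes therefore satisfies $U\lesssim\min\{f,\,n_0+\sqrt{b_V}\}$. Every other node has $h_i\ge a_i/16$ by \eqref{eq:pilot}.

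Take $\ell_i$ and $\gamma_i$ from Lemma~\ref{lem:rates} with $\alpha=p-1$. Let $\gamma_i'$ be $1/\pi_*+\gamma_i$, plus $W_{p-1}/(s\,a_i^{p-1})$ if $i$ is not cold. Since $p<2$,
\[
\sum_{i\in V}\gamma_i'\lesssim\frac f{\pi_*}+\frac{W_{p-1}\log m}s f^{2-p}.
\]
If $k$ is not cold, apply \eqref{eq:head} to $k$. Otherwise apply \eqref{eq:three} to $i$ and $j$, noting that $\ell_i^\beta\le2\ell_i$. This gives
\[
\frac1{\pi_i+\pi_j+\pi_k}\lesssim\gamma_i'+\gamma_j'+\gamma_k'+\frac ms\min\{\ell_i,\ell_j\}\,\one\{k\text{ is cold}\}.
\]
No $\ell_i$ lies in $(0,1/m)$, so by \eqref{eq:three},
\[
\sum_{i,j\in V}\min\{\ell_i,\ell_j\}\le\int_0^1\frac{8b_V}{\max\{x,1/m\}}\,dx\lesssim b_V\log m .
\]
Hence \eqref{eq:triple} is
\[
\lesssim\frac{f^{2p-1}}{\pi_*}+\frac{W_{p-1}\log m}s f^p+f^{2p-4}\,n_0\,b_V\,U .
\]
Summed over clusters, the first two terms are bounded by \eqref{eq:cap} and \eqref{eq:two}. If $\sqrt{b_V}\ge n_0$, the last term is $\lesssim(f^{p-2}b_V)^2$. Otherwise $U\lesssim\min\{f,n_0\}\le f^{2-p}n_0^{p-1}$, and the last term is $\lesssim n_0^pf^{p-2}b_V$. By Fact~\ref{fact}(a) and \eqref{eq:two}, these bounds sum to $\lesssim\Delta^2+\eps\eta F^2/K$. This proves the third condition of \eqref{eq:crit}, and Lemma~\ref{lem:error} applies.
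\end{proof}

\begin{corollary}\label{cor:multi}
Let $w=\Theta(\log m)$ and $\eps<1/3$, and let $C$ be a sufficiently large constant. For any constant number of passes greater than one, the space complexity of an $(\eps+C\eta_p,0.01)$-approximation of $F_p$ on streams of length at most $m$ is $\min\{m,S_2\}$, up to a factor $\log^{O(1)}m$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:two}. For the lower bound we may assume $\eps\ge m^{-1/2}$. Each term of $S_2$ is then covered by a known bound for constantly many passes.
\begin{itemize}
\item For every constant $C$, $\Omega(\eps^{-1/p}m^{1-1/p})$ bits are needed \cite[Corollary 3.3]{LZ26a}. That result is stated for constant $\eps$, but its reduction only requires $\eps m$ to exceed a constant.
\item Noiseless streams need $\Omega(\eps^{-2})$ bits. Indeed, Gap-Hamming on $n=\Theta(\eps^{-2})$ bits needs $\Omega(n)$ communication~\cite{CR12}, and the concatenation of two sets $x,y\subseteq[n]$ has $F_p=|x|+|y|+(2^p-2)|x\cap y|$.
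\item For $p>2$, noiseless streams over a universe of size $n$ need $\tilde\Omega(\eps^{-4/p}n^{1-2/p})$ bits once $\eps^2n$ exceeds a constant~\cite{WZ12}. The hard streams there have $O(n)$ items, so we take $n=\Theta(m)$. If $p\le2$ or $\eps^2m=O(1)$, this term of $S_2$ is $O(\eps^{-2})$.
\end{itemize}
In these reductions the players can announce the stream length with $O(\log m)$ bits each, which is negligible compared with the first bound.
\end{proof}

\begin{remark}
Both algorithms extend to symmetric similarities with values in $[0,1]$, for the weighted ambiguity $\eta_p^{\mathrm{wt}}$ proposed at the end of~\cite{LZ26a}. That parameter replaces the sizes of the union and the intersection in $\delta_i$ by sums of pointwise maxima and minima. Let $e_i^{\mathrm{wt}}$ be the $\ell_1$ distance between the similarities of node $i$ and the indicator of $B_i^\tau$. The proof of Fact~\ref{fact}(a) gives $\delta_i^{\mathrm{wt}}\asymp e_i^{\mathrm{wt}}(f_i+e_i^{\mathrm{wt}})^{p-2}$. Rounding each similarity to the nearer of $0$ and $1$ gives $e_i\le2e_i^{\mathrm{wt}}$, and hence $\eta_p\lesssim\eta_p^{\mathrm{wt}}$.
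\end{remark}

\section{Concluding Remarks}

We have determined the space needed to estimate $F_p$ with error $\eps+O(\eta_p)$ for every real $p>1$. The bound is tight up to a constant factor for one pass, and up to polylogarithmic factors for any larger constant number of passes.

Three questions remain. The first is to find the exact logarithmic factors and the dependence on the word length for multiple passes. The second is to find the smallest coefficient of $\eta_p$ that is achievable within these space bounds. The third concerns the coordinator model of~\cite{LZ26a}, whose dependence on $\eps$ and on the number of sites we have not addressed.

\end{document}
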